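\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Mutation classes with principal coefficients]{Mutation classes of real exchange matrices with principal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Seven, conjectured by Fomin and Zelevinsky, a skew-symmetrizable integer matrix is of finite type exactly when its extension by principal coefficients has a finite mutation class. We determine all real totally sign-skew-symmetric matrices for which this class is finite, assuming neither skew-symmetrizability nor sign-coherence. Apart from the finite Coxeter types and one family in rank two, there are exactly twelve connected diagrams, each with three or four vertices. They show that over the reals the property is not invariant under mutation.
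\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fomin and Zelevinsky classified the cluster algebras of finite type by Dynkin diagrams \cite{CAII}. They conjectured that these algebras can be recognized by the finiteness of one mutation class, that of the exchange matrix with principal coefficients \cite[Conjecture~4.8]{CAIV}. Seven proved the conjecture \cite{S}, and Felikson and Tumarkin later treated arbitrary integer coefficients \cite{FT3}. Matrix mutation also makes sense for real entries, where the non-crystallographic root systems appear. In this paper we solve the problem of Fomin and Zelevinsky for real matrices.

We first fix the terminology. An \emph{extension} of a real $n\times n$ matrix $B$ is a real $m\times n$ matrix $\tilde B$ whose top $n$ rows form $B$. For $1\le k\le n$, the mutation $\tilde B'=\mu_k(\tilde B)$ is given by
\[
\tilde B'_{ij}=\begin{cases}
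-\tilde B_{ij}&\text{if $k\in\{i,j\}$,}\\
\tilde B_{ij}+[\tilde B_{ik}]_+[\tilde B_{kj}]_+-[-\tilde B_{ik}]_+[-\tilde B_{kj}]_+&\text{otherwise,}
\end{cases}
\]
where $[a]_+=\max(a,0)$. A matrix is of \emph{finite mutation type} if repeated mutations produce only finitely many matrices. The \emph{principal extension} of $B$ is obtained by placing the identity matrix under $B$. The lower halves of the matrices in its mutation class are the \emph{$C$-matrices} of $B$. A $C$-matrix is \emph{sign-coherent} if none of its columns has entries of both signs.

We call $B$ \emph{totally sign-skew-symmetric} if $\operatorname{sgn}B'_{ij}=-\operatorname{sgn}B'_{ji}$ for all $i,j$ and all $B'$ in its mutation class. This holds if $B$ is \emph{skew-symmetrizable}, that is, if $DB$ is skew-symmetric for some positive diagonal matrix $D$. The \emph{diagram} $\Gamma(B)$ has an edge $i\to j$ of weight $\sqrt{|B_{ij}B_{ji}|}$ whenever $B_{ij}>0$; these weights are the square roots of those in \cite{CAII,S}. A diagram is of \emph{finite Coxeter type} if each of its components is mutation-equivalent to an orientation of the graph of a finite Coxeter group, with the label $m$ read as the weight $2\cos(\pi/m)$.

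Throughout the paper
\[
\phi=2\cos\frac{\pi}{5}=\frac{\sqrt5+1}{2},\qquad \psi=2\cos\frac{2\pi}{5}=\frac{\sqrt5-1}{2}.
\]
The following twelve diagrams are called \emph{exceptional} (see Figure~\ref{fig:exc}; unspecified weights are $1$):
\begin{itemize}
\item $U_3$ and $U_4$, the acyclic complete diagrams on three and four vertices with all weights $\psi$;
\item the three diagrams $V$, which are acyclic triangles $\{1,2,k\}$ whose edge $\{1,2\}$ has weight $\psi$;
\item the six diagrams $W$, obtained from a diagram $V$ by joining a new vertex $l$ to $k$;
\item $W^\circ$, with edges $k\to1\to l$, $k\to2\to l$, $l\to k$, and $1\to2$ of weight $\psi$.
\end{itemize}

\begin{figure}[ht]
\[
\vcenter{\xymatrix@=3pc{1\ar[r]^{\psi}\ar[d]_{\psi}\ar[dr]_(.25){\psi}&2\ar[d]^{\psi}\ar[dl]^(.25){\psi}\\4&3\ar[l]^{\psi}}}
\qquad\quad
\vcenter{\xymatrix@R=1pc{1\ar@{-}[dd]_{\psi}\ar@{-}[dr]&&\\&k\ar@{-}[r]&l\\2\ar@{-}[ur]&&}}
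\qquad\quad
\vcenter{\xymatrix@=3pc{k\ar[r]\ar[d]&1\ar[d]\ar[dl]^(.25){\psi}\\2\ar[r]&l\ar[ul]}}
\]
\caption{The diagrams $U_4$, $W$ (with any acyclic orientation) and $W^\circ$}
\label{fig:exc}
\end{figure}

Our main result is the following.

\begin{theorem}
\label{th:main}
Let $B$ be a real totally sign-skew-symmetric matrix. Its principal extension is of finite mutation type if and only if $B$ is skew-symmetrizable and every component of $\Gamma(B)$ is
\begin{itemize}
\item[(a)] of finite Coxeter type, or
\item[(b)] a single edge of weight $2\cos(\pi r)$ with $r$ rational and $0<r<1/2$, or
\item[(c)] one of the twelve exceptional diagrams.
\end{itemize}
\end{theorem}

For integer matrices the squared weights are integers, so only the Dynkin types remain and we recover Seven's theorem. Note that (c) lists individual diagrams and not mutation classes. The exceptions disappear if one asks for more.

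\begin{theorem}
\label{th:all}
For a real totally sign-skew-symmetric matrix $B$, the following are equivalent:
\begin{itemize}
\item[(i)] every extension of $B$ is of finite mutation type;
\item[(ii)] the principal extension of every matrix in the mutation class of $B$ is of finite mutation type;
\item[(iii)] $B$ is skew-symmetrizable and every component of $\Gamma(B)$ is as in {\rm(a)} or {\rm(b)}.
\end{itemize}
\end{theorem}

Skew-symmetrizability is in fact forced without any coefficients, so the classifications in \cite{FST,FT2,FT3} extend to totally sign-skew-symmetric matrices.

\begin{theorem}
\label{th:skew}
Every real totally sign-skew-symmetric matrix of finite mutation type is skew-symmetrizable.
\end{theorem}

The closest earlier results assume sign-coherence, which can fail for real matrices. Akagi and Chen \cite[Theorem~8.2]{AC} showed that a real skew-symmetric matrix is of finite Coxeter type if and only if, for every initial matrix in its mutation class, the $C$-matrices are sign-coherent and finite in number. Akagi and Yurikusa \cite[Theorem~3.13]{AY} showed that finiteness is needed for one initial matrix only, still assuming sign-coherence for all of them. Theorem~\ref{th:main} removes this assumption. It also confirms the expectation, stated in the introduction of \cite{AC}, that the path with weights $1,\psi$ has infinitely many $C$-matrices. Finally, it settles the finite case of \cite[Conjecture~5.1]{AC}, which predicts that sign-coherence does not depend on the initial matrix:

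\begin{corollary}
\label{cor:sc}
If the $C$-matrices of a real skew-symmetric matrix $B$ are sign-coherent and finite in number, then $\Gamma(B)$ is of finite Coxeter type.
\end{corollary}

Two steps of the proof deal with the failure of sign-coherence. To show that certain classes are infinite, although the orbits we follow stay bounded, we apply a maximum principle to their Galois conjugates. To show that the exceptional classes are finite, we realize mutations by reflections in the root system $H_4$ and control the signs by projecting the roots to a plane. We do not attempt the real analogue of \cite{FT3}, that is, a description of all coefficient rows with finite orbit for every real matrix.

Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:proof} contains the proofs.

\section{Preliminaries}
\label{sec:pre}

Subdiagrams are always full, and a \emph{cycle} is a subdiagram, so it has no chords. A diagram is \emph{acyclic} if it has no oriented cycle.

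\subsection{Admissible vectors}

An additional row $x$ of an extension of $B$ mutates independently of the other additional rows:
\begin{equation}
\label{eq:row}
x'_k=-x_k,\qquad x'_j=x_j+[x_k]_+[B_{kj}]_+-[-x_k]_+[-B_{kj}]_+\quad(j\ne k).
\end{equation}
Following \cite{FT3}, we call $x\in\RR^n$ \emph{admissible} if the extension of $B$ by the row $x$ is of finite mutation type. A vertex $j$ is \emph{admissible} if the standard basis vector $e_j$ is. We say that $B$ is \emph{principally finite} if all vertices are admissible, which means that its principal extension is of finite mutation type. The following facts are immediate from the definitions, and we use them freely.

\begin{itemize}
\item If $\tilde B$ is of finite mutation type and $I$ is a set of vertices, then every row not indexed by $I$ restricts to an admissible vector for the submatrix on $I$. In particular, an admissible vertex is admissible in each subdiagram containing it.
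\item The rows $\pm e_j$ are unchanged by $\mu_k$ for $k\ne j$. So such mutations preserve the admissibility of $j$.
\item A row $x$ is admissible for $B$ if and only if $-x$ is admissible for $-B$.
\item Mutation commutes with multiplying $x$ by a positive number, and with $(B,x)\mapsto(PBP^{-1},xP^{-1})$ for a positive diagonal matrix $P$.
\end{itemize}

By the last fact, with $P=D^{1/2}$, a skew-symmetrizable matrix may be replaced by the skew-symmetric matrix with the same diagram. We identify a diagram with this skew-symmetric matrix.

The recurrence in the next proof has been studied in \cite{LR,MO}. We give the argument because we will need the first return map.

\begin{lemma}
\label{lem:rank2}
For the edge $1\to2$ of weight $b$, a row $x\ne0$ is admissible if and only if either $b=2\cos(\pi r)$ with $r$ rational and $0<r<1/2$, or $b=2$ and $x_1=-x_2>0$.
\end{lemma}

\begin{proof}
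Mutate repeatedly at the source. After $j$ steps the row has the entry $s_j$ at the source and $-s_{j-1}$ at the sink, where
\[
s_{-1}=-x_2,\qquad s_0=x_1,\qquad s_{j+1}=b[s_j]_+-s_{j-1}.
\]
Thus $x$ is admissible if and only if $(s_{-1},s_0)$ is periodic under the bijection $S(u,v)=(v,b[v]_+-u)$. Put $L(u,v)=(v,bv-u)$ and
\[
\Pi=\{v>0\}\cup\{v=0,\ u<0\}.
\]
On $\Pi$ we have $S=L$, and outside $\Pi$ we have $S(u,v)=(v,-u)$. Hence every nonzero orbit meets $\Pi$. If $p\in\Pi$ and $Lp\notin\Pi$, then $S^2p\notin\Pi$ and $S^3p=-Lp\in\Pi$. So the first return map to $\Pi$ is $p\mapsto\pm Lp$, and $p$ is periodic under $S$ exactly when it is periodic under $L$. Since $L$ has determinant $1$ and trace $b>0$, this happens exactly when $L$ has finite order, or when $b=2$ and $p=(v,v)$. In the last case $p$ is fixed by $S$.
\end{proof}

\subsection{Cycles and diagrams with three vertices}

\begin{lemma}
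\label{lem:contract}
Let $B$ be totally sign-skew-symmetric, with $\Gamma(B)$ a cycle of length $\ell\ge4$ labelled by $\ZZ/\ell\ZZ$. By mutations and the deletion of a vertex one obtains a cycle of length $\ell-1$, in which two consecutive edges are replaced by one edge with the product of their weights. The ratio $\prod|B_{i,i+1}|/\prod|B_{i+1,i}|$ is unchanged, and a non-oriented cycle stays non-oriented.
\end{lemma}

\begin{proof}
After mutating at a sink if necessary, there is a path $i\to k\to j$. Mutate at $k$ and delete $k$. The new entries are $B'_{ij}=B_{ik}B_{kj}$ and $B'_{ji}=-B_{jk}B_{ki}$.
\end{proof}

We call a diagram \emph{small} if it is of finite mutation type and all weights in its mutation class are less than $2$. This property passes to subdiagrams. Felikson and Tumarkin \cite{FT1} (see also \cite[Section~2]{FT2}) proved that a connected three-vertex diagram of finite mutation type is mutation-equivalent either to a triangle with an edge of weight $2$, or to a path with weights $(1,1)$, $(1,\sqrt2)$, $(1,\phi)$, $(1,\psi)$ or $(\phi,\psi)$. Mutating these five paths, we find that the connected small diagrams with three vertices are those in Table~\ref{tab}.

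\begin{table}[ht]
\begin{tabular}{c|c|c|c}
class&paths&oriented triangles&acyclic triangles\\ \hline
$A_3$&$(1,1)$&$(1,1,1)$&\\
$B_3$&$(1,\sqrt2)$&$(1,\sqrt2,\sqrt2)$&\\
$H_3$&$(1,\phi)$&$(1,\phi,\phi)$, $(\phi,\phi,\phi)$&\\
$H_3'$&$(1,\psi)$&$(1,\psi,\psi)$&$(\psi,\psi,\psi)$\\
$H_3''$&$(\phi,\psi)$&$(1,\phi,\psi)$, $(1,1,\phi)$&$(1,1,\psi)$
\end{tabular}
\medskip
\caption{Weights of the connected small diagrams with three vertices}
\label{tab}
\end{table}

In particular, all weights of a connected small diagram with at least three vertices lie in $\{1,\sqrt2,\phi,\psi\}$.

\begin{lemma}
\label{lem:source}
Let $j$ be a source in a connected small diagram $\Gamma$ with no edge of weight $\psi$. Then $j$ has exactly one neighbor in each component of $\Gamma\setminus j$.
\end{lemma}

\begin{proof}
Otherwise a shortest path in $\Gamma\setminus j$ between two neighbors of $j$ gives a non-oriented cycle, whose weights are at least $1$. Lemma~\ref{lem:contract} turns it into an acyclic triangle with weights at least $1$. No such triangle occurs in Table~\ref{tab}.
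\end{proof}

\subsection{Diagrams of finite Coxeter type}

We quote the following two results. For the $C$-matrices of types $H_3$ and $H_4$, see also \cite{DT}.

\begin{theorem}
\label{th:cox}
{\rm(1) \cite[Theorem~2.4]{AY}} A diagram is of finite Coxeter type if and only if all weights in its mutation class have the form $2\cos(\pi/m)$ with an integer $m\ge3$.

{\rm(2) \cite[Theorem~8.2]{AC}} A diagram of finite Coxeter type is principally finite, and its $C$-matrices are sign-coherent.
\end{theorem}

Thus a diagram of finite Coxeter type is small, has no edge of weight $\psi$, and has only subdiagrams of finite Coxeter type. Part (1) of the next proposition is a form of the completeness of the $g$-fan; compare \cite[Section~4]{AY}.

\begin{proposition}
\label{pr:cox}
Let $\Gamma$ be of finite Coxeter type.
\begin{itemize}
\item[(1)] Every real row is admissible, and some sequence of mutations makes all its entries nonnegative.
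\item[(2)] If $\Gamma$ is connected and $i$ is a vertex, then mutations at vertices other than $i$ turn $\Gamma$ into a tree.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\Gamma'$ be obtained from $\Gamma$ by a sequence of mutations. By sign-coherence and \eqref{eq:row}, a nonnegative row $y$ for $\Gamma'$ mutates into the rows $yC$, where $C$ runs over the $C$-matrices of $\Gamma'$. So the rows for $\Gamma$ that become nonnegative under the given sequence are admissible, and they form a simplicial cone spanned by the rows of a $C$-matrix of $\Gamma'$. There are finitely many such cones, so their union is closed. A relative interior point of a facet is interior to the union, because one more mutation supplies a cone on the other side. Hence the boundary of the union lies in finitely many cones of codimension two. These do not disconnect $\RR^n$, so the union is $\RR^n$.

(2) Apply (1) to $\Gamma\setminus i$ and the row of $i$, so that $i$ becomes a source. By Lemma~\ref{lem:source}, it then has a single neighbor $i'$ in each component of $\Gamma\setminus i$. By induction, each component can be turned into a tree without mutating at $i'$. This does not change the edges at $i$.
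\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

\subsection{Skew-symmetrizability}

\begin{proof}[Proof of Theorem~\ref{th:skew}]
Suppose that $B$ is a counterexample. By \cite[Lemma~7.4]{CAII}, the ratio in Lemma~\ref{lem:contract} differs from $1$ along some closed path. Splitting the path along chords, we may take it to be a cycle. By Lemma~\ref{lem:contract} we may then assume $n=3$. No matrix in the mutation class of $B$ is skew-symmetrizable, so all of them have nonzero off-diagonal entries.

Consider an edge $1\to2$ of weight $b$ in any of these matrices. After conjugation by a positive diagonal matrix, $B_{12}=-B_{21}=b$. Since $\mu_k(-B^T)=-\mu_k(B)^T$, both
\[
x=(B_{31},B_{32})\quad\text{and}\quad x^*=(-B_{13},-B_{23})
\]
are admissible for this edge. They are not proportional, as $B$ is not skew-symmetrizable. By Lemma~\ref{lem:rank2}, $b=2\cos\theta<2$, where $\theta=\pi k/m$ and $k/m<1/2$ is in lowest terms. So all weights in the class are less than $2$. We now choose the edge so that $b$ is the least weight in the class.

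The sequences $s_j$ and $s_j^*$ attached to $x$ and $x^*$ in Lemma~\ref{lem:rank2} have the same signs term by term. Each product $s_js_j^*$ is the square of a weight in the class. The two orbits return to $\Pi$ simultaneously, so among these products are all the numbers
\[
M\sin(j\theta+\gamma+\delta)\sin(j\theta+\gamma-\delta)=M\bigl(\sin^2(j\theta+\gamma)-\sin^2\delta\bigr),\qquad j\in\ZZ,
\]
for suitable $M>0$, $\gamma$ and $\delta$. All of them lie in $[b^2,4)$. Let $\tau$ and $\tau'$ be the distances from $0$ and from $\pi/2$ to the set $\gamma+\frac\pi m\ZZ$. Comparing the least of these numbers with the greatest gives
\[
\cos^2\theta=\frac{b^2}{4}<\frac{\sin^2\tau-\sin^2\delta}{\cos^2\tau'-\sin^2\delta}\le\frac{\sin^2\tau}{\cos^2\tau'}.
\]
If $m$ is odd, then $\tau=\frac{\pi}{2m}-\tau'$, so $\sin\tau/\cos\tau'\le\sin\frac{\pi}{2m}\le\cos\theta$. If $m$ is even, then $\tau=\tau'\le\frac{\pi}{2m}$, so $\sin\tau/\cos\tau'\le\tan\frac{\pi}{2m}\le\sin\frac\pi m\le\cos\theta$. Both cases are contradictory.
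\end{proof}

From now on all matrices $B$ are skew-symmetric.

\subsection{Three necessary conditions}

The first condition replaces the reduction modulo $2$ in \cite{S} by the invariance of the row module, which goes back to \cite[Lemma~3.2]{BFZ}.

\begin{lemma}
\label{lem:small}
A principally finite diagram is small, and its weights have the form $2\cos(\pi r)$ with $r$ rational.
\end{lemma}

\begin{proof}
We may assume that the diagram is connected and $n\ge2$. Let $R$ be the ring generated by $1$ and the entries of $B$. Write $B_k$ for row $k$ of $B$, and let $P\in GL_n(R)$ send a row $y$ to the row with entries $-y_k$ and $y_j+y_k[B_{kj}]_+$ for $j\ne k$. Then $\mu_k$ sends $B_k$ to $-B_kP$, and any other row $x$ to $(x+[-x_k]_+B_k)P$. Hence the rows of every matrix $\tilde B$ in the class of the principal extension generate $R^n$.

Let $i\to j$ be an edge of weight $b$ in the top part of $\tilde B$. All rows other than $i$ and $j$ restrict to admissible vectors for this edge. One of these restrictions is nonzero: by connectedness if $n\ge3$, and because nonzero rows stay nonzero if $n=2$. By Lemma~\ref{lem:rank2}, $b=2\cos(\pi r)$ with $r$ rational. In particular $R$ consists of algebraic integers. If $b=2$, then $x_i+x_j=\pm2$ for the rows $i$ and $j$, and $x_i+x_j=0$ for all other rows. This gives $1\in2R$, which is impossible.
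\end{proof}

For an acyclic diagram, let $A$ be the symmetric matrix with $A_{ii}=2$ and $A_{ij}=-|B_{ij}|$ for $i\ne j$. The next proof is an averaging argument of a kind familiar from Zamolodchikov periodicity; compare \cite{GP}.

\begin{lemma}
\label{lem:pos}
If a connected acyclic diagram has an admissible vertex, then $A$ is positive definite.
\end{lemma}

\begin{proof}
Number the vertices so that all edges go from smaller to larger numbers. Mutate at $1,\dots,n$ cyclically, starting from an admissible row $e_j$. Every mutation is at a source, and the process is periodic. Record the entry at $i$ just before each mutation at $i$. Let $S_i^+$ and $S_i^-$ be the sums over a period of the positive parts and of the negative parts of these entries, so that $S_i^\pm\ge0$. Between two mutations at $i$, every other vertex is mutated once. So \eqref{eq:row} gives
\[
2(S_i^+-S_i^-)=\sum_{h\ne i}|B_{ih}|S_h^+,\qquad\text{that is,}\quad AS^+=2S^-.
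\]
Running the process backwards from $e_j$ shows that one of the entries recorded at $j$ is $-1$. Hence $S^-\ne0$. By the Perron--Frobenius theorem, the least eigenvalue $\lambda$ of $A$ has a positive eigenvector $\delta$. Then $\lambda\,\delta\cdot S^+=2\,\delta\cdot S^->0$, so $\lambda>0$.
\end{proof}

Suppose that a diagram as in Lemma~\ref{lem:pos} contains a triangle $V$ on $\{1,2,k\}$, and let $l,m$ be further vertices. Then none of the following situations can occur. In each line we give a nonnegative vector $v=(v_1,v_2,v_k,v_l,v_m)$ and a negative upper bound for $v^TAv$.
\[
\begin{array}{llll}
\text{(N1)}&|B_{kl}|\ge\sqrt2:&v=(2,2,3,2,0),&18-8\psi-12\sqrt2;\\
\text{(N2)}&|B_{kl}|,|B_{lm}|\ge1:&v=(2,2,3,2,1),&4-8\psi;\\
\text{(N3)}&|B_{kl}|,|B_{km}|\ge1:&v=(1,1,2,1,1),&-2\psi;\\
\text{(N4)}&|B_{1l}|,|B_{2l}|\ge1:&v=(1,1,1,1,0),&-2\psi.
\end{array}
\]

The third condition concerns the last two lines of Table~\ref{tab}.

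\begin{lemma}
\label{lem:bad}
Let $\Gamma$ be a diagram in the class $H_3'$ with $w=1$, or in the class $H_3''$ with $w=\phi$. If two vertices of $\Gamma$ are joined by an edge of weight $w$, then the third vertex is not admissible.
\end{lemma}

\begin{proof}
We first mutate at the ends of the edge of weight $w$. This turns the oriented triangle $(1,1,\phi)$ into $(1,\phi,\psi)$, turns $(1,\phi,\psi)$ and $(1,\psi,\psi)$ into paths, and reorients a path at will. So it suffices to consider the vertex $3$ in
\[
1\xrightarrow{\ w\ }2\xleftarrow{\ \psi\ }3.
\]
Start with the row $e_3$ and mutate repeatedly at $1,3,2$. Let $x_t,z_t,y_t$ be the entries at $1,3,2$ just before the mutation at that vertex in round $t\ge0$. Then $x_0=y_{-1}=0$, $z_0=1$, and
\[
y_t+y_{t-1}=w[x_t]_++\psi[z_t]_+,\qquad x_{t+1}+x_t=w[y_t]_+,\qquad z_{t+1}+z_t=\psi[y_t]_+.
\]
It follows that $z_t=\psi x_t/w+(-1)^t$. Put $p_j=x_{2j}$, $Y_j^-=y_{2j-1}$ and $Y_j^+=y_{2j}$. As long as $z_{2j}\ge0\ge z_{2j+1}$, the recurrence reads
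\begin{equation}
\label{eq:plane}
Y_j^-+Y_j^+=h(p_j),\qquad (p_{j+1},Y_{j+1}^-)=J(p_j,Y_j^+).
\end{equation}
Here $h(p)=\psi+\psi^2p/w+w[p]_+$, and $J(p,Y)=(p',Y')$ is the involution
\[
r=w[Y]_+-p,\qquad Y'=w[r]_+-Y,\qquad p'=w[Y']_+-r.
\]
The conditions on $z$ amount to
\begin{equation}
\label{eq:cond}
p_j\ge-w\phi,\qquad w[Y_j^+]_+-p_j\le w\phi.
\end{equation}
We will show that the solution of \eqref{eq:plane} with $p_0=Y_0^-=0$ always satisfies \eqref{eq:cond} and is not periodic. This proves the lemma.

We use the following maximum principle. Suppose that a periodic real sequence satisfies, for all $j$,
\begin{equation}
\label{eq:max}
a_jv_{j+1}+a_j'v_{j-1}+(a_j+a_j'+m_j)v_j=f_j,\qquad a_j,a_j'>0,\quad |f_j|\le m_j/2.
\end{equation}
Then either $|v_j|\le1/2$ for all $j$, or $|v_j|$ is constant. Indeed, if $|v_j|$ is maximal and exceeds $1/2$, then \eqref{eq:max} forces $m_j=0$ and $|v_{j\pm1}|=|v_j|$.

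All our numbers lie in $\ZZ[\phi]$. A bar denotes Galois conjugation, so $\bar\phi=-\psi$ and $\bar\psi=-\phi$.

\smallskip
\emph{The case $w=1$.} The recurrence $s_{t+1}+s_{t-1}=[s_t]_+$ has period five, so $p'=[p]_+-Y$ and $Y'=[p']_+-p$. Thus $Y_j^\pm=[p_j]_+-p_{j\pm1}$, with $p_{-1}=0$, and \eqref{eq:plane} becomes
\begin{equation}
\label{eq:one}
p_{j+1}+p_{j-1}=\psi(\nu_j-1),\qquad\text{where }\nu_j=[p_j]_++\psi[-p_j]_+.
\end{equation}
Put $d=1-\nu_j$. The inequality $\nu_{j\pm1}\le d$ means $p_{j\pm1}\in[-\phi d,d]$, and $p\mapsto-\psi d-p$ preserves this interval. By induction, $\nu_j+\nu_{j+1}\le1$ for all $j$. Hence $p_j\ge-\phi$ and
\[
[Y_j^+]_+-p_j\le[-p_j]_++[-p_{j+1}]_+\le\phi,
\]
which is \eqref{eq:cond}. Also $p_{j+1}+p_{j-1}\le0$, so $p_{j+1}$ and $p_{j-1}$ are not both positive.

Write $-\phi p_j=c_j\nu_j$, with $c_j=-\phi$ if $p_j>0$ and $c_j=\phi^2$ otherwise. Then \eqref{eq:one} says that $c_{j+1}\nu_{j+1}+c_{j-1}\nu_{j-1}+\nu_j=1$. The conjugates $\bar c_j$ equal $\psi$ or $\psi^2$, and $\bar c_{j+1}+\bar c_{j-1}\le\psi+\psi^2=1$. So $v_j=\bar\nu_j-\frac12$ satisfies \eqref{eq:max} with
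\[
a_j=\bar c_{j+1},\qquad a'_j=\bar c_{j-1},\qquad m_j=1-a_j-a_j',\qquad f_j=m_j/2.
\]
Since $p_1=-\psi$, we have $v_0=-\frac12$ and $v_1=\phi^2-\frac12$. Therefore the sequence is not periodic.

\smallskip
\emph{The case $w=\phi$.} Let $P_1=(\phi^3,\phi^3)$, $P_2=(-\phi^2,0)$, $P_3=(0,-1)$ and $P_4=(\phi,1)$. Direct substitution gives
\[
J(p,Y)=\begin{cases}
(Y-\phi p,\ \phi Y-\phi p)&\text{on the cone spanned by }P_1,P_2,\\
(-\phi p-\phi Y,\ -\phi p-Y)&\text{on the cone spanned by }P_2,P_3,\\
(p-\phi Y,\ -Y)&\text{on the cone spanned by }P_3,P_4,\\
(p-\phi Y,\ \phi Y-\phi p)&\text{on the cone spanned by }P_4,P_1.
\end{cases}
\]
In particular $J$ exchanges $P_1$ with $P_2$ and $P_3$ with $P_4$. The point $P_4$ lies on the segment $P_1P_3$, so $J$ preserves the triangle $\Delta=P_1P_2P_3$. Moreover
\[
\Delta=\{(p,Y):\ h(p)-\phi-\psi p\le Y\le\phi+\psi p\},
\]
so $\Delta$ is also preserved by $Y\mapsto h(p)-Y$. It contains the origin, and hence all the points $(p_j,Y_j^\pm)$. On $\Delta$ we have $-\phi^2\le p\le\phi^3$ and $\phi Y-p\le\phi^2$. This gives \eqref{eq:cond}, and also $h(p_j)\ge2[p_j]_+$.

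Since $J$ is an involution, its formula shows that, for either sign,
\[
Y_j^\pm=\begin{cases}
p_{j\pm1}+\phi p_j&\text{if }Y_j^\pm\ge[p_j]_+,\\
-\psi p_{j\pm1}-p_j+\phi[p_j]_+&\text{otherwise.}
\end{cases}
\]
As $Y_j^-+Y_j^+=h(p_j)\ge2[p_j]_+$, the first alternative holds for at least one sign. Therefore, for each $j$, either
\[
p_{j+1}+p_{j-1}+3p_j-\phi[p_j]_+=\psi\qquad\text{or}\qquad p_{j\mp1}-\psi p_{j\pm1}+\psi^2p_j=\psi.
\]
Put $v_j=\bar p_j+\psi/2$, and let $\chi_j$ be $1$ if $p_j>0$ and $0$ otherwise. The two equations become
\[
v_{j+1}+v_{j-1}+(3+\psi\chi_j)v_j=\tfrac12\psi(5+\psi\chi_j)-\phi,\qquad v_{j\mp1}+\phi v_{j\pm1}+(1+\phi)v_j=0.
\]
Both have the form \eqref{eq:max}: in the first $m_j\ge1$ and $|f_j|<1/8$, and in the second $m_j=f_j=0$. Since $p_1=\psi$, we have $v_0=\psi/2$ and $v_1=\psi/2-\phi<-1$. Again the sequence is not periodic.
\end{proof}

\subsection{The exceptional diagrams}

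Let $\Gamma$ be acyclic with $A$ positive definite. Let $E$ be a real vector space with basis $\alpha_1,\dots,\alpha_n$ and with the forms
\[
(\alpha_i,\alpha_j)=A_{ij},\qquad\omega(\alpha_i,\alpha_j)=B_{ij}.
\]
Suppose that the $\alpha_i$ belong to a finite root system $\Phi\subset E$ whose roots satisfy $(\beta,\beta)=2$. We identify a row $x$ with the linear form given by $x(\alpha_i)=x_i$.

The next proof mutates bases of roots by partial reflections, with signs fixed by a linear form, as in \cite{FT1,FL}. The ordered bases are modelled on those of Speyer and Thomas \cite{ST}. The role of condition \eqref{eq:P} is to preserve the ordering when sign-coherence is not available.

\begin{lemma}
\label{lem:plane}
Let $Z:E\to\CC$ be a real linear map such that
\begin{equation}
\label{eq:P}
\Im\bigl(\overline{Z(\beta)}\,Z(\gamma)\bigr)>0\quad\text{for all $\beta,\gamma\in\Phi$ with }\omega(\beta,\gamma)=|(\beta,\gamma)|>0.
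\end{equation}
Suppose that $u=\Im Z$ vanishes on no root, and that all $u(\alpha_i)$ have the same sign. Then every row $x$ with $x(\beta)u(\beta)\ge0$ for all $\beta\in\Phi$ is admissible.
\end{lemma}

\begin{proof}
Put $F(\beta,\gamma)=(\beta,\gamma)+\omega(\beta,\gamma)$. For a basis $\beta_1,\dots,\beta_n$ consisting of roots, write $b_{ij}=\omega(\beta_i,\beta_j)$ and $\theta_i=\arg Z(\beta_i)\in(0,2\pi)$. Call the basis \emph{ordered} if
\[
F(\beta_i,\beta_j)=0\quad\text{whenever $i\ne j$ and }\theta_i\le\theta_j.
\]
In an ordered basis $|b_{ij}|=|(\beta_i,\beta_j)|$ for $i\ne j$. So, by \eqref{eq:P},
\begin{equation}
\label{eq:sign}
b_{ij}>0\quad\Longrightarrow\quad\sin(\theta_j-\theta_i)>0.
\end{equation}
The basis $\alpha_1,\dots,\alpha_n$ is ordered. Indeed, its image lies in the upper or the lower half-plane, so an edge $i\to j$ gives $\theta_i<\theta_j$ by \eqref{eq:P}, and $F(\alpha_i,\alpha_j)=0$.

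Given an ordered basis and a vertex $k$, let $\varepsilon$ be the sign of $u(\beta_k)$, and put
\[
\beta_k'=-\beta_k,\qquad\beta_j'=\beta_j+[\varepsilon b_{kj}]_+\beta_k\quad(j\ne k).
\]
The matrix of $\omega$ in the new basis is $\mu_k((b_{ij}))$; compare \cite[Proposition~2.1]{S}. Since $\varepsilon x(\beta_k)\ge0$, the row $(x(\beta_j'))$ is the mutation \eqref{eq:row} of the row $(x(\beta_j))$. As $\Phi$ is finite, it remains to show that the new basis is an ordered basis of roots.

Replacing $(\omega,Z)$ by $(-\omega,\overline Z)$ if necessary, we may assume $\varepsilon=1$, so that $\theta_k<\pi$. Let $I=\{j:\theta_k<\theta_j<\theta_k+\pi\}$. By \eqref{eq:sign}, $\beta_j'=\beta_j$ for $j\notin I\cup\{k\}$. For $j\in I$ we have $b_{kj}\ge0$ and $(\beta_k,\beta_j)=-b_{kj}$. So $\beta_j'$ is the reflection of $\beta_j$ in $\beta_k$, and it is a root. The new arguments satisfy $\theta_k<\theta_j'<\theta_k+\pi=\theta_k'$ for $j\in I$. We check the pairs that have changed.

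\begin{itemize}
\item Let $j\in I$. Then $F(\beta_j',\beta_k)=-2b_{kj}+2b_{kj}=0$, as required.
\item Let $i,j\in I$. Both forms take the same values on $(\beta_i',\beta_j')$ as on $(\beta_i,\beta_j)$. If these values vanish, there is nothing to check. Otherwise \eqref{eq:P} shows that $\theta_i',\theta_j'$ are in the same strict order as $\theta_i,\theta_j$.
\item Let $i\ne k$ and $\theta_i\le\theta_k$. Then $F(\beta_i,\cdot)$ vanishes on all $\beta_j$ with $j\in I\cup\{k\}$, hence on the corresponding $\beta_j'$, and $\theta_i<\theta_j'$.
\item Let $\theta_i\ge\theta_k+\pi$. In the same way $F(\beta_j',\beta_i)=0$ and $\theta_j'\le\theta_i$ for $j\in I\cup\{k\}$. Equality of the arguments requires $j=k$ and $\theta_i=\theta_k+\pi$. Then $b_{ik}=0$ by \eqref{eq:sign}, so $F(\beta_i,\beta_k')=0$ as well.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}
\label{pr:exc}
The twelve exceptional diagrams are principally finite.
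\end{proposition}

\begin{proof}
Since $U_3\subset U_4$ and $V\subset W$, we need only consider four vertices. First let $\Gamma$ be $U_4$, with $i\to j$ for $i<j$, or the diagram $W$ with $1\to2$ in which $k$ is a source.

\emph{The root system.} Consider the vectors
\begin{equation}
\label{eq:simple}
\begin{array}{ll}
\psi(\alpha_a-\alpha_b),\ \psi(\alpha_b-\alpha_c),\ \psi(\alpha_c-\alpha_d),\ \alpha_d&\text{for $U_4$},\\[2pt]
\psi(\alpha_a-\alpha_b),\ \alpha_b,\ \alpha_k,\ \alpha_l&\text{for $W$},
\end{array}
\end{equation}
where $(a,b,c,d)$ is any ordering of $1,2,3,4$ in the first line, and $\{a,b\}=\{1,2\}$ in the second. Their Gram matrix is that of a simple system of type $H_4$, so $A$ is positive definite. The reflection in $\psi(\alpha_a-\alpha_b)$ exchanges $\alpha_a$ and $\alpha_b$ and fixes the other basis vectors. Hence all these simple systems belong to one root system $\Phi$, which contains the $\alpha_i$. The inner product of two non-parallel roots of $\Phi$ is $0$, $\pm\psi$, $\pm1$ or $\pm\phi$.

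\emph{The map $Z$.} Decompose $E$ into orthogonal planes $E_1$ and $E_2$ so that $\omega=\lambda_1\omega_1+\lambda_2\omega_2$, where $\omega_i$ is a Euclidean area form of $E_i$ and $\lambda_1\ge\lambda_2\ge0$. Then $(\lambda_1\lambda_2)^2=\det B/\det A$, and for all $\beta,\gamma\in E$
\[
\omega(\beta,\gamma)^2\le\lambda_1^2\bigl((\beta,\beta)(\gamma,\gamma)-(\beta,\gamma)^2\bigr).
\]
For $U_4$ we have $\det A=\phi^2$ and $\det B=\psi^4$. The pair $\beta=\alpha_1$, $\gamma=\alpha_2+\alpha_3+\alpha_4$ gives $9\psi^2\le3\psi^2\lambda_1^2$, so $\lambda_2\le\psi^3/\sqrt3<1/6$. For $W$ we have $\det A=\det B=\psi^2$. The pair $\beta=\alpha_k$, $\gamma=3\alpha_1+3\alpha_2+2\alpha_l$ gives $64\le(24-36\psi)\lambda_1^2$, so $\lambda_1>6$ and again $\lambda_2<1/6$.

Let $Z$ be the orthogonal projection to $E_1$, identified with $\CC$ so that $\omega_1(\beta,\gamma)=\Im(\overline{Z(\beta)}Z(\gamma))$. If $\beta,\gamma$ are roots as in \eqref{eq:P}, then
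\[
\lambda_1\omega_1(\beta,\gamma)=\omega(\beta,\gamma)-\lambda_2\omega_2(\beta,\gamma)\ge\psi-2\lambda_2>0.
\]
So \eqref{eq:P} holds. The source of $\Gamma$ is joined to all other vertices, so \eqref{eq:P} shows that the $Z(\alpha_i)$ lie in an open half-plane. After a rotation, all $u(\alpha_i)$ are positive. These conditions are open, so after a small perturbation of $Z$ the form $u$ also vanishes on no root.

\emph{The vertices.} Choose the ordering in \eqref{eq:simple} by decreasing values of $u(\alpha_i)$. Then $u$ is positive on this simple system. The row $e_a$ is nonnegative on it, and for $W$ so are $e_k$ and $e_l$. By Lemma~\ref{lem:plane}, applied to $Z$ and to $-Z$, these rows and their negatives are admissible.

For $U_4$, the mutation $\mu_1$ gives $U_4$ with the vertices in the order $2,3,4,1$, and it fixes $e_j$ for $j\ge2$. So $e_j$ is admissible if and only if $e_{j-1}$ is, and all vertices are admissible. For $W$, the mutation $\mu_k$ fixes $-e_a$, and its effect on the diagram is to reverse all edges and exchange $1$ and $2$. So the admissibility of $-e_a$ gives that of $e_b$.

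It remains to treat the other diagrams. Write the three orientations of the triangle in $W$ as the linear orders $(k,1,2)$, $(1,2,k)$ and $(2,k,1)$. Mutation at $1$ exchanges the last two, mutation at $2$ exchanges the first and the last, and mutation at $l$ reverses the edge $\{k,l\}$. Mutation at $k$ exchanges $(k,1,2)$, $k\to l$ with $(1,2,k)$, $l\to k$. Any three of these four moves connect the six diagrams $W$, so all their vertices are admissible. Finally, both $\mu_k(W^\circ)$ and $\mu_l(W^\circ)$ are diagrams $W$, so all vertices of $W^\circ$ are admissible.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The ``if'' part follows from Theorem~\ref{th:cox}, Lemma~\ref{lem:rank2} and Proposition~\ref{pr:exc}. For the converse, Theorem~\ref{th:skew} reduces us to a connected principally finite diagram $\Gamma$. By Lemma~\ref{lem:small}, $\Gamma$ is small, and it is as in (a) or (b) if $n\le2$. If $n\ge3$, its weights lie in $\{1,\sqrt2,\phi,\psi\}$, and there are two cases.

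\smallskip
\emph{Case 1: all weights lie in $\{1,\sqrt2,\phi\}$.} We show by induction on $n$ that such a diagram is of finite Coxeter type. This is clear for $n\le2$. For $n\ge3$, choose a vertex $j$ such that $\Lambda=\Gamma\setminus j$ is connected and contains an edge of weight $\phi$ if $\Gamma$ does. (Take a suitable leaf of a spanning tree through that edge.) By induction $\Lambda$ is of finite Coxeter type. By Proposition~\ref{pr:cox}(1), mutations in $\Lambda$ make $j$ a source. We keep the names $\Gamma$ and $\Lambda$ for the new diagrams. The vertex $j$ is still admissible.

We claim that no edge $j\to i$ has weight $\psi$. Suppose that one does. Mutation preserves the property of having all entries in $\ZZ[\sqrt2]$. So the original $\Gamma$ had an edge of weight $\phi$, and $\Lambda$ still has one. Take a shortest path $i=i_0,i_1,\dots,i_r$ in $\Lambda$ whose last edge has weight $\phi$. This path has no chords. Indeed, a chord $\{i_{r-2},i_r\}$ would create a triangle in the class $H_3$, which has an edge of weight $\phi$ at $i_{r-2}$, and any other chord gives a shorter path directly. Since $j$ is a source, the subdiagram on $j,i_0,\dots,i_r$ is acyclic. By Table~\ref{tab} and Lemma~\ref{lem:bad}, the subdiagram $\{j,i_0,i_1\}$ is a triangle $V$ with $k=i_1$. In particular $r\ge2$. We now have (N1) if $r=2$ and (N2) if $r\ge3$. This contradiction proves the claim.

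By Lemma~\ref{lem:source}, $j$ has a single neighbor $i$. By Proposition~\ref{pr:cox}(2), mutations in $\Lambda\setminus i$ turn $\Gamma$ into a tree, and $j$ remains admissible. The weights of this tree lie in $\{1,\sqrt2,\phi\}$, and its matrix $A$ is positive definite by Lemma~\ref{lem:pos}. So it is an orientation of the graph of a finite Coxeter group.

\smallskip
\emph{Case 2: some edge has weight $\psi$.} By Lemma~\ref{lem:bad}, the only subdiagrams of $\Gamma$ from the last two lines of Table~\ref{tab} are $U_3$ and $V$. So a vertex joined to one end of an edge of weight $\psi$ is joined to both ends. The two edges have the same weight, $\psi$ or $1$, and the triangle is acyclic.

Let $K$ be a component, with at least two vertices, of the graph formed by the edges of weight $\psi$. Let $N$ be the set of its neighbors outside $K$. Then $K$ is complete, and each vertex of $N$ is joined to all of $K$ by edges of weight $1$. A complete diagram without oriented triangles is acyclic, so Lemma~\ref{lem:pos} applies to $K$, and to $K$ together with any one vertex of $N$.

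If $N$ is empty, then $A$ has the eigenvalue $2-(n-1)\psi$. So $n\le4$, and $\Gamma$ is $U_3$ or $U_4$. Suppose that $N$ is not empty. For three vertices of $K$ and one of $N$, the vector $v=(1,1,1,1)$ would give $v^TAv=2-6\psi<0$. Hence $K=\{1,2\}$.

Let $k,l\in N$ be distinct. By (N4) the subdiagram $\{1,2,k,l\}$ is not acyclic, so one of $\{1,k,l\}$ and $\{2,k,l\}$ is an oriented triangle. It has two edges of weight $1$ and is not in the class $H_3''$, so $\{k,l\}$ has weight $1$. By Table~\ref{tab} both triangles are then oriented, and the subdiagram is $W^\circ$. Thus of any two vertices of $N$, one has an edge to $1$ and the other has an edge from $1$. It follows that $|N|\le2$. It also follows that no edge of weight $\psi$ meets $N$, since its other end would lie in $N$.

If $n=3$, then $\Gamma$ is a diagram $V$. If $n=4$ and $|N|=2$, then $\Gamma=W^\circ$. If $n=4$ and $N=\{k\}$, then the fourth vertex is joined only to $k$, with weight $1$ by (N1), and $\Gamma$ is a diagram $W$.

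Finally suppose $n\ge5$. Passing to a connected subdiagram containing $K\cup N$, we may assume that the vertices are $1,2,k,l,m$, with $N=\{k\}$ or $N=\{k,l\}$. The subdiagram $T=\{k,l,m\}$ is connected. If it has an edge of weight $\psi$, then this edge is $\{l,m\}$, $N=\{k\}$, and $T$ is a diagram $V$. Then $\Gamma$ is acyclic, contrary to (N3). So $T$ is in one of the classes $A_3$, $B_3$, $H_3$.

If $N=\{k,l\}$, label these vertices as in $W^\circ$, so that $l\to k$. We cannot have $l\to m\to k$, because $T$ is not an acyclic triangle. If there is no edge $m\to k$, mutate at $k$. Otherwise mutate at $l$ and exchange the names $k$ and $l$. In all cases we may now assume that $k$ is the only vertex of $T$ joined to $1$ or $2$, and that $\{1,2,k\}$ is a triangle $V$. By Proposition~\ref{pr:cox}(2), mutations at $l$ and $m$ turn $T$ into a tree, whose weights are at least $1$. The resulting diagram is acyclic, and the vertex $1$ is still admissible. This contradicts (N2) or (N3), and the proof is complete.
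\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Condition (i) is invariant under mutation, so it implies (ii). Proposition~\ref{pr:cox}(1) and Lemma~\ref{lem:rank2} show that (iii) implies (i). Every exceptional diagram contains $U_3$ or $V$. So it is mutation-equivalent to a diagram containing a path with weights $(1,\psi)$ or $(\phi,\psi)$, which is not principally finite by Lemma~\ref{lem:bad}. By Theorem~\ref{th:main}, (ii) therefore implies (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
Under sign-coherence, each mutation multiplies the $C$-matrix on the right by the matrix of a base change as in the proof of Lemma~\ref{lem:plane}. So the exchange matrix above $C$ is $C^TBC$, and $B$ is principally finite. Sign-coherence passes to subdiagrams, and for a single edge of weight less than $2$ it holds only if the weight is $2\cos(\pi/m)$ for an integer $m$ \cite[Theorem~7.1]{AC}. Hence Theorem~\ref{th:main} leaves only components of finite Coxeter type.
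\end{proof}

\end{document}
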